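\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\pth}[1]{\langle #1\rangle}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\Ch}{\mathsf{Ch}}
\newcommand{\proc}{\mathsf{proc}}
\newcommand{\msg}{\mathsf{msg}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\true}{\mathsf{tt}}
\newcommand{\iw}{\mathsf{iw}}
\newcommand{\ret}{\mathsf{ret}}
\newcommand{\ini}{\mathsf{in}}
\newcommand{\out}{\mathsf{out}}
\newcommand{\code}{\mathsf{code}}
\newcommand{\pos}{\mathsf{pos}}
\newcommand{\nx}{\mathsf{next}}
\newcommand{\hop}{\mathsf{hop}}
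\newcommand{\fwd}{\mathsf{fwd}}
\newcommand{\find}{\mathsf{find}}
\newcommand{\fld}{\mathsf{fld}}
\newcommand{\rec}{\mathsf{rec}}
\newcommand{\one}{\mathsf{one}}
\newcommand{\cell}{\mathsf{cell}}
\newcommand{\keep}{\mathsf{keep}}
\newcommand{\last}{\mathsf{last}}
\newcommand{\cross}{\mathsf{cross}}
\newcommand{\eq}{\mathsf{eq}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\snd}{\mathord{!}}
\newcommand{\rcv}{\mathord{?}}

\title{Tight Bounds for Propositional Dynamic Logic with Intersection,\\
Converse, and Repeat over Message-Passing Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mennicke proved that satisfiability and model checking for propositional
dynamic logic (PDL) with converse and repeat are PSPACE-complete over
existentially $B$-bounded message sequence charts. He asked whether this
remains true when intersection is added. We determine the nondeterministic
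space that these problems require, up to a constant factor, for every
intersection width $k$. With $N$ of order $B\cdot|\varphi|$, it is $N\log N$
for $k=1$, which is Mennicke's logic, $N^2\log N$ for $k=2$, and $N^{2k-2}$
for $k\ge3$. The upper bounds cover finite and infinite charts, and the lower
bounds are unconditional. For unrestricted width, both problems are
EXPSPACE-complete. Without repeat, the logarithmic factors can be removed from
the exponent of the running time. All the resulting time bounds for model
checking are optimal under the exponential time hypothesis. We also show that
PDL with converse cannot be translated into communicating finite-state
machines.
\end{abstract}

\section{Introduction}

A protocol whose finite-state processes exchange messages over FIFO channels
is commonly modelled as a communicating finite-state machine
(CFM)~\cite{BZ83}, and each of its executions as a message sequence chart
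(MSC). Since a channel can hold the tape of a Turing machine, verification is
undecidable in general. A standard remedy is to consider only
\emph{existentially $B$-bounded} MSCs, those that can be scheduled with at
most $B$ messages in each channel. Bounded model checking asks whether a given
CFM accepts such an MSC satisfying a given formula $\varphi$. Bounded
satisfiability is the same question without the CFM.

Bollig, Kuske, and Meinecke~\cite{BKM10} introduced a propositional dynamic
logic (PDL) for MSCs in which a path runs either forward or backward along
process and message edges. They translated its formulas into CFMs and showed
that bounded model checking is PSPACE-complete for unary $B$.
Mennicke~\cite{Men13} extended the complexity result to CRPDL, where paths may
change direction (converse) and may be iterated forever (repeat). He builds a
two-way alternating automaton with $O(B|\varphi|)$ states, and the bound he
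uses for removing alternation has an exponent at least quadratic in this
number. He left open whether the problem stays in PSPACE when paths can be
intersected, and whether PDL with converse can be translated into CFMs.

Intersection has been studied in neighbouring settings. G\"oller, Lohrey, and
Lutz~\cite{GLL09} introduced the \emph{intersection width} $k$ of a formula and
decided satisfiability over Kripke structures in time exponential in
$|\varphi|^{O(k)}$. Tree automata also handle PDL with converse and
intersection over finite behaviours of bounded split-width or
tree-width~\cite{AGN14,BG19}. For the positive calculus of relations with
transitive closure, Nakamura~\cite{Nak25} used path decompositions to obtain
EXPSPACE-completeness in general and PSPACE-completeness for fixed width.
These works suggest the same coarse classification for bounded MSCs. We prove
it in Corollary~\ref{cor:classes}, but claim no novelty for it in the case of
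finite MSCs and formulas without repeat.

Our main result is the exact bound behind this classification. We consider
ICRPDL, the extension of CRPDL by intersection, over finite and infinite MSCs.
Let $N$ be of order $B|\varphi|$. Leaving aside the cost of storing a
configuration of the CFM, we obtain the following.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|ccc}
 & $k=1$ & $k=2$ & fixed $k\ge3$\\\hline
nondeterministic space & $\Theta(N\log N)$ & $\Theta(N^2\log N)$ & $\Theta(N^{2k-2})$\\
time & $2^{\Theta(N\log N)}$ & $2^{\Theta(N^2\log N)}$ & $2^{\Theta(N^{2k-2})}$\\
time, without repeat & $2^{\Theta(N)}$ & $2^{\Theta(N^2)}$ & $2^{\Theta(N^{2k-2})}$
\end{tabular}
\end{center}
The lower bounds in the first row are unconditional. They hold for model
checking with one fixed formula, and for satisfiability with $B=1$. The lower
bounds on time concern model checking and assume the exponential time
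hypothesis (ETH). The first column sharpens Mennicke's theorem for his own
logic. Its last entry cannot be reached by constructing a nondeterministic
automaton for the linearizations of the models, since we show that such an
automaton may need $2^{\Omega(B\log B)}$ states. The same argument shows that
PDL with converse cannot be translated into CFMs.

The upper bounds combine known tools: summaries of two-way
paths~\cite{Var88}, the product for intersection from~\cite{GLL09},
breakpoints~\cite{MH84}, and the ranks of Kupferman and Vardi~\cite{KV01},
which we adapt to two-way graphs. On finite words, the cost $n\log n$ of
removing two-way alternation is due to Geffert and Okhotin~\cite{GO14}. The
exponent $2k-2$ arises because a summary of quadratic size is needed only for
the operands of an intersection, and these have width at most $k-1$. For
formulas without repeat we combine the parity count of Cygan et
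al.~\cite{CNP11}, used deterministically as in~\cite{BCKN15}, with a
computation of spans in the style of~\cite{Tze92}. For the lower bounds we
copy a large memory with a single formula. The use of acyclicity to compare
$n\log n$ bits goes back to Kari and Moore~\cite{KM01}.

\paragraph{Outline.}
Section~\ref{sec:prelim} contains the definitions. Section~\ref{sec:cert}
provides small certificates for two-way graphs, and Section~\ref{sec:paths}
translates path expressions into such graphs. The space bound is proved in
Section~\ref{sec:upper}, the time bound without repeat in
Section~\ref{sec:norepeat}, and the lower bounds in Section~\ref{sec:lower}.
Section~\ref{sec:cfm} compares converse with CFMs.

\section{Preliminaries}\label{sec:prelim}

We write $\log n$ for $\lfloor\log_2 n\rfloor$ and fix a finite set $\PP$ of
at least two processes. The channels are
$\Ch=\{(p,q)\in\PP^2\mid p\ne q\}$. The alphabet $\Sigma$ consists of the
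actions $p!q$ (process $p$ sends to $q$) and $p?q$ (process $p$ receives from
$q$) for $(p,q)\in\Ch$.

\subsection{Message Sequence Charts}

An \emph{MSC} assigns to each process a non-empty finite or infinite sequence
of \emph{events}, labelled by actions of that process, such that $p!q$ and
$q?p$ occur equally often for each channel $(p,q)$. The relation $\proc$ links
consecutive events of a process. The relation $\msg$ links the $j$-th event
labelled $p!q$ to the $j$-th event labelled $q?p$.

A \emph{linearization} is a finite or infinite sequence that lists every event
once and respects both relations. We identify it with its word of labels. For
$B\ge1$, it is \emph{$B$-bounded} if no prefix contains more than $B$ unreceived
messages on any channel. An MSC is \emph{existentially $B$-bounded} if it has
a $B$-bounded linearization.

\subsection{PDL with Intersection, Converse, and Repeat}

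Local formulas $\alpha$, path expressions $\pi$, and global formulas $\varphi$
of ICRPDL are given by
\begin{align*}
\alpha&::=\sigma\mid\neg\alpha\mid\pth{\pi}\alpha\mid\pth{\pi}^\omega,\\
\pi&::=D\mid\{\alpha\}\mid\pi;\pi\mid\pi+\pi\mid\pi^*\mid\pi\cap\pi,\\
\varphi&::=\mathsf{E}\alpha\mid\mathsf{A}\alpha\mid\varphi\vee\varphi\mid\varphi\wedge\varphi,
\end{align*}
where $\sigma\in\Sigma$ and $D\in\{\proc,\proc^{-1},\msg,\msg^{-1},\id\}$.
A path expression denotes a relation $\sem\pi$ on events. The test
$\{\alpha\}$ is the identity on the events satisfying $\alpha$. The four
operators denote composition, union, reflexive transitive closure, and
intersection.

An event $v$ satisfies $\sigma$ if it has this label. It satisfies
$\pth\pi\alpha$ if some $v'$ with $(v,v')\in\sem\pi$ satisfies $\alpha$. It
satisfies $\pth\pi^\omega$ if there is an infinite sequence
$v=v_0,v_1,\dots$, possibly with repetitions, with $(v_i,v_{i+1})\in\sem\pi$
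for all $i$. The quantifiers $\mathsf E$ and $\mathsf A$ range over all events.

Conjunction is expressed by $\pth{\{\alpha\}}\beta$, so all Boolean connectives
and the constant $\true$ are available. We write $\pi^j$ for $j$-fold
composition and $\pi^+$ for $\pi;\pi^*$. Reversing all compositions and
directions in $\pi$ gives an expression $\pi^{-1}$ for the converse relation,
and $\pi^{-j}$ stands for $(\pi^{-1})^j$.

The length of $\varphi$ is $|\varphi|$. By $\|\pi\|$ we denote the number of
nodes in the syntax tree of $\pi$, where tests count as leaves.
Following~\cite{GLL09}, the \emph{width} of a path expression is defined by
\begin{gather*}
\iw(D)=\iw(\{\alpha\})=1,\qquad \iw(\pi^*)=\iw(\pi),\qquad
\iw(\pi_1\cap\pi_2)=\iw(\pi_1)+\iw(\pi_2),\\
\iw(\pi_1;\pi_2)=\iw(\pi_1+\pi_2)=\max(\iw(\pi_1),\iw(\pi_2)).
\end{gather*}
The width of a formula is the largest width of a path expression occurring
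anywhere in it, and $1$ if there is none. CRPDL is the fragment of width $1$.
A formula is \emph{repeat-free} if it has no subformula $\pth\pi^\omega$.

\subsection{Communicating Finite-State Machines}

A \emph{CFM} $\Cc$ has a finite set $H$ of message contents, a finite
transition system with an initial state for every process, and a set $F$ of
tuples of local states. Transitions are labelled by an action of the process
and a content. A run on an MSC assigns transitions to events so that each
process follows its transition system and matching events carry the same
content. As in~\cite{BKM10}, the run is accepting if, for some
$(s_p)_{p\in\PP}\in F$, every process $p$ ends in $s_p$ or visits $s_p$
infinitely often.

The \emph{model checking problem} asks, given $B$, $\Cc$, and $\varphi$,
whether $\Cc$ accepts an existentially $B$-bounded MSC satisfying $\varphi$.
\emph{Satisfiability} is the special case where $\Cc$ is a fixed CFM that
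accepts all MSCs. For an instance of either problem we put
\[
w=B\,|\Ch|+2\qquad\text{and}\qquad N=w\,|\varphi| .
\]
Our bounds are expressed by the functions
\[
s_k(n)=\begin{cases}n^k\log n&\text{if }k\le2\\ n^{2k-2}&\text{if }k\ge3\end{cases}
\qquad\text{and}\qquad
t_k(n)=\begin{cases}n&\text{if }k=1\\ n^{2k-2}&\text{if }k\ge2.\end{cases}
\]

\section{Certificates for Layered Graphs}\label{sec:cert}

Our algorithms guess a linearization from left to right, together with
auxiliary data. An \emph{annotation} is an infinite sequence $y_0y_1\dots$ of
bit strings of equal length. A \emph{check} consists of a condition on $y_0$,
a condition on all pairs $(y_i,y_{i+1})$, and finitely many \emph{recurrence
conditions}. Each of the latter requires that some property of $y_i$ holds for
infinitely many $i$. A property of annotations has a \emph{certificate of size
$b$} if, for some check, an annotation has the property exactly when it can be
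extended by $b$ bits per position so as to pass the check.

A \emph{layered graph} $G$ over a finite set $S$ of states is a directed graph
on $\N\times S$ whose edges $(i,s)\to(j,t)$ satisfy $|i-j|\le1$. Its $i$-th
\emph{layer} is $\{i\}\times S$. An annotation \emph{gives} $G$ if $y_i$
determines the edges inside layer $i$, and $(y_i,y_{i+1})$ determines those
between layers $i$ and $i+1$. The \emph{return relation} at $i$ is
\[
\ret_i(G)=\{(s,t)\mid (i,s)\to^*(i,t)\}.
\]
Some nodes may be \emph{marked}. A node is \emph{live} if it starts an infinite
path that visits marked nodes infinitely often.

Throughout this section, $G$ has $n\ge2$ states, and $G$ and its marks are
given by an annotation.

\begin{thm}\label{thm:cert}
Suppose that the annotation also specifies relations $C_i\subseteq S^2$ and a
set $X$ of nodes.
\begin{enumerate}[(1)]
\item The property ``$C_i=\ret_i(G)$ for all $i$'' has a certificate of size $O(n^2)$.
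\item The property ``$X$ is the set of live nodes'' has a certificate of size $O(n\log n)$.
\end{enumerate}
Both checks have $O(1)$ recurrence conditions. Given access to the edges, they
can be evaluated in space linear in the size of the certificate.
\end{thm}

We prove the theorem at the end of the section, after three lemmas. The last
sentence of the theorem will be evident from the conditions that we list.

\begin{lem}\label{lem:cycle}
The property ``no cycle contains a marked node'' has a certificate of size
$O(n\log n)$ without recurrence conditions.
\end{lem}

\begin{proof}
At position $i$ we store a total preorder $\preceq_i$ on the nodes of layers
$i$ and $i+1$, as a map into $\{1,\dots,2n\}$. We require that $\preceq_i$ and
$\preceq_{i+1}$ agree on layer $i+1$. For every edge $x\to y$ with both ends in
layers $i$ and $i+1$, we require $y\preceq_i x$, strictly if $x$ is marked.

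If the property holds, extend the reachability order on the strongly connected
components to a linear order. Its restrictions pass the check.

Conversely, suppose that the check is passed. Consider a path from $x$ to $y$
that stays in layers $\le i+1$ and has both ends in layers $i$ and $i+1$. We
claim that $y\preceq_i x$, strictly if some edge of the path starts in a marked
node. Cut the path at its visits to these two layers. Each piece is either an
edge within them, or a path from layer $i$ to layer $i$ through lower layers.
The first kind is covered by the check, and the second by induction on $i$ and
the agreement of $\preceq_{i-1}$ with $\preceq_i$. This proves the claim.
A cycle through a marked node, started at a node $x$ in its highest layer $i$,
would now give $x\prec_i x$.
\end{proof}

\begin{lem}\label{lem:finite}
The property ``every node reaches only finitely many nodes'' has a certificate
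of size $O(n)$.
\end{lem}

\begin{proof}
The certificate consists of a set $Z$ of nodes and a set of positions called
\emph{breakpoints}. There must be infinitely many breakpoints, and their layers
must be contained in $Z$. For every edge from a node of $Z$ in layer $i$ to a
node $y$ in layer $j$, we require:
\begin{itemize}
\item if $j=i+1$, then $y\in Z$ and $j$ is not a breakpoint;
\item if $j=i$, then $y\in Z$;
\item if $j=i-1$, then $y\in Z$ or $i$ is a breakpoint.
\end{itemize}
Let $a<a'$ be consecutive breakpoints. The layers $\le a$, together with the
nodes of $Z$ in layers strictly between $a$ and $a'$, form a finite set that
is closed under edges. Every node lies in such a set, so the property holds.

Conversely, assume the property and let $0$ be the first breakpoint. Given a
breakpoint $a$, let $U$ be the finite set of nodes reachable from the layers
$\le a$. Let the next breakpoint $a'$ be the first layer disjoint from $U$, and
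let $Z$ agree with $U$ on the layers $a,\dots,a'-1$. This passes the check.
\end{proof}

\begin{lem}\label{lem:dead}
The property ``no node is live'' has a certificate of size $O(n\log n)$.
\end{lem}

\begin{proof}
We give every node a rank in $\{0,\dots,2n\}$. Ranks must not increase along
edges, and marked nodes must have even rank. Let $G'$ consist of the edges
whose two ends have the same even rank. We add the certificates of
Lemma~\ref{lem:cycle} for $G$ and of Lemma~\ref{lem:finite} for $G'$.

Suppose that the check is passed and that some path visits marked nodes
infinitely often. Its rank is eventually constant and even, so a suffix of it
lies in $G'$ and visits only finitely many nodes. Then a marked node is
repeated, which is excluded.

Conversely, assume that no node is live. Then no cycle contains a marked node.
Let $V_0$ be the set of all nodes, and put
\begin{align*}
V_{2j+1}&=\{x\in V_{2j}\mid x\text{ reaches infinitely many nodes inside }V_{2j}\},\\
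V_{2j+2}&=\{x\in V_{2j+1}\mid x\text{ reaches a marked node inside }V_{2j+1}\}.
\end{align*}
Suppose that $V_{2j+1}\ne\emptyset$. By K\"onig's lemma, each of its nodes
starts a \emph{ray}, an infinite path without repetitions, in $V_{2j}$. This ray
lies in $V_{2j+1}$. If $V_{2j+2}=V_{2j+1}$, we could alternate forever between
taking one step in this set and moving to a marked node in it. This would
produce a live node. Hence there is some $x\in V_{2j+1}\setminus V_{2j+2}$, and
its ray also lies in $V_{2j+1}\setminus V_{2j+2}$.

A ray meets all but finitely many layers, so there cannot be $n+1$ disjoint
rays. Therefore $V_{2n+1}=\emptyset$. Give rank $r$ to the nodes of
$V_r\setminus V_{r+1}$. A node of $V_r$ with a successor in $V_{r+1}$ belongs
to $V_{r+1}$, so ranks do not increase along edges. By the definition of the
sets, marked nodes have even rank, and every node reaches only finitely many
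nodes in $G'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cert}]
(1) Let $E_i$, $U_i$, and $D_i$ be the relations on $S$ given by the edges
inside layer $i$, from layer $i$ to $i+1$, and from layer $i+1$ to $i$. Let
$L_i$ and $R_i$ describe the paths from layer $i$ to itself inside the layers
$\le i$ and $\ge i$, respectively. Then $\ret_i(G)=(L_i\cup R_i)^*$. The $L_i$
are determined by $L_0=E_0^*$ and $L_{i+1}=(E_{i+1}\cup D_iL_iU_i)^*$, so we
can store and check them.

Put $\Phi_i(Y)=(E_i\cup U_iYD_i)^*$. Let $R_i^j$ be defined like $R_i$, but
using only the layers $i,\dots,j-1$. Then $R_j^j=\emptyset$ and
$R_i^j=\Phi_i(R_{i+1}^j)$ for $i<j$. Moreover, $R_i=\bigcup_jR_i^j$ and
$R_i=\Phi_i(R_{i+1})$. We store relations $P_i$ and $Q_i$ and an infinite set
of breakpoints, and we require:
\begin{itemize}
\item $P_i=\Phi_i(P_{i+1})$ and $C_i=(L_i\cup P_i)^*$;
\item $Q_i=\Phi_i(\emptyset)$ if $i+1$ is a breakpoint, and $Q_i=\Phi_i(Q_{i+1})$ otherwise;
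\item $P_i=Q_i$ if $i$ is a breakpoint.
\end{itemize}
Since $\Phi_i$ is monotone, the first condition gives $P_i\supseteq R_i^j$ for
all $j$, and so $P_i\supseteq R_i$. The second gives $Q_i=R_i^j\subseteq R_i$,
where $j$ is the first breakpoint after $i$. Hence $P_i=R_i$ at all
breakpoints, and by the recursion at all positions. Conversely, the true
relations pass the check if the breakpoint $j$ following a breakpoint $i$ is
chosen so large that $R_i^j=R_i$.

(2) We claim that $X$ is the set of live nodes if and only if the following
hold.
\begin{enumerate}[(i)]
\item Every predecessor of a node of $X$ is in $X$.
\item The subgraph induced by the complement of $X$ has no live node.
\item There is a map $f\colon X\to X$ choosing a successor of each node, such
that the edges $x\to f(x)$ with unmarked $x$ form no infinite path.
\end{enumerate}
By (i) and (ii), all live nodes are in $X$. By (iii), following $f$ from any
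node of $X$ meets marked nodes infinitely often. Conversely, the set of live
nodes satisfies (i) and (ii). For (iii), let $f$ follow a shortest path to a
marked live node if $x$ is unmarked, and choose any live successor otherwise.

Condition (i) is local, and (ii) is covered by Lemma~\ref{lem:dead}. The map
$f$ takes $O(n\log n)$ bits per layer. The edges in (iii) form no infinite path
if and only if they form no cycle and every node reaches only finitely many
nodes along them. These two properties are covered by Lemma~\ref{lem:cycle},
with all nodes marked, and by Lemma~\ref{lem:finite}.
\end{proof}

\section{Translation of Path Expressions}\label{sec:paths}

A \emph{padded linearization} is an infinite word $W$ over $\Sigma\cup\{\#\}$
that becomes a $B$-bounded linearization of an MSC when all letters $\#$ are
deleted. We identify events with their positions in $W$. Positions carrying
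$\#$ are treated as additional points without a label and without process or
message edges. This does not change the truth of any local formula at an event.
The \emph{index} of an event is the number of earlier events with the same
label, modulo $B$. An \emph{operand} is an occurrence of $\pi_1$ or $\pi_2$ in
a subexpression $\pi_1\cap\pi_2$.

\begin{thm}\label{thm:paths}
For every path expression $\pi$ there is a set $S_\pi$ of at most
$(w\|\pi\|)^{\iw(\pi)}$ states, including states $\ini$ and $\out$, with the
following property. For each padded linearization there is a layered graph
$G_\pi$ over $S_\pi$ such that
\[
(i,j)\in\sem\pi\iff(i,\ini)\to^*(j,\out)\text{ in }G_\pi .
\]
The graph is given by the annotation that lists, at each position $i$, the
label, the index, the truth values of the tests of $\pi$, and $\ret_i(G_\rho)$
for the operands $\rho$ in $\pi$.
\end{thm}

\subsection{Construction}

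The edges below are added for all $i$. The states $\ini_h$ and $\out_h$ are
those of $G_{\pi_h}$.

\paragraph{Cases $\id$ and $\{\alpha\}$.}
The only states are $\ini$ and $\out$. There is an edge $(i,\ini)\to(i,\out)$,
in the second case provided that $\alpha$ holds at $i$.

\paragraph{Case $\proc$.}
Besides $\ini$ and $\out$, there is a state for each process $p$. If $i$ is an
event of $p$, we add $(i,\ini)\to(i+1,p)$ and $(i,p)\to(i,\out)$. Otherwise we
add $(i,p)\to(i+1,p)$.

\paragraph{Case $\msg$.}
Besides $\ini$ and $\out$, there is a state $s=(p,q,z)$ for each channel
$(p,q)$ and each $z<B$. If $i$ has label $p!q$ and index $z$, we add
$(i,\ini)\to(i+1,s)$. If $i$ has label $q?p$ and index $z$, we add
$(i,s)\to(i,\out)$. At all other positions than these receive events, we add
$(i,s)\to(i+1,s)$.

\paragraph{Cases $\proc^{-1}$ and $\msg^{-1}$.}
We reverse all edges and exchange $\ini$ and $\out$.

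\paragraph{Cases $\pi_1;\pi_2$, $\pi_1+\pi_2$, and $\pi_1^*$.}
We take the disjoint union of the graphs of the subexpressions, add new states
$\ini$ and $\out$, and add the following edges inside every layer:
\begin{align*}
\pi_1;\pi_2&:\quad \ini\to\ini_1,\quad \out_1\to\ini_2,\quad \out_2\to\out;\\
\pi_1+\pi_2&:\quad \ini\to\ini_h,\quad \out_h\to\out\qquad(h=1,2);\\
\pi_1^*&:\quad \ini\to\out,\quad \ini\to\ini_1,\quad \out_1\to\ini_1,\quad \out_1\to\out.
\end{align*}

\paragraph{Case $\pi_1\cap\pi_2$.}
The states are $S_{\pi_1}\times S_{\pi_2}$, with $\ini=(\ini_1,\ini_2)$ and
$\out=(\out_1,\out_2)$. There is an edge $(i,(s_1,s_2))\to(j,(t_1,t_2))$ in two
situations:
\begin{itemize}
\item $j=i$, and $(s_h,t_h)\in\ret_i(G_{\pi_h})$ for $h=1,2$;
\item $|j-i|=1$, and $(i,s_h)\to(j,t_h)$ is an edge of $G_{\pi_h}$ for $h=1,2$.
\end{itemize}

\subsection{Correctness}

\begin{lem}\label{lem:product}
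In $G_{\pi_1\cap\pi_2}$ we have $(i,(s_1,s_2))\to^*(j,(t_1,t_2))$ if and only
if $(i,s_h)\to^*(j,t_h)$ in $G_{\pi_h}$ for $h=1,2$.
\end{lem}

\begin{proof}
Every edge of the product projects to a path in each factor. For the converse
we use induction on $|j-i|$. If $j=i$, a single edge suffices. Let $j>i$; the
other case is symmetric. The path in $G_{\pi_h}$ visits layer $i$ for the last
time at some $(i,s_h')$ and then moves to some $(i+1,s_h'')$. The product has
the edges $(i,(s_1,s_2))\to(i,(s_1',s_2'))\to(i+1,(s_1'',s_2''))$, and the
induction hypothesis supplies the rest of the path.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:paths}]
We use induction on $\pi$. For $\msg$, note that by $B$-boundedness the
$(j-B)$-th receive on a channel precedes the $j$-th send. So the first receive
after a send with the same channel and index is the matching one. Intersection
is handled by Lemma~\ref{lem:product}, and the other cases are immediate.

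The atomic cases have at most $w$ states, because $|\PP|\le|\Ch|$. For
composition and union of width $k$, the number of states is at most
$(w\|\pi_1\|)^k+(w\|\pi_2\|)^k+2\le(w\|\pi\|)^k$, and the star is similar. For
intersection, the numbers of states multiply and the widths add up.
\end{proof}

\section{The Satisfiability and Model Checking Problems}\label{sec:upper}

\begin{thm}\label{thm:upper}
Model checking for ICRPDL can be decided in nondeterministic space
\[
O\bigl(s_k(N)+B\log|H|+\log|\Cc|\bigr),
\]
where $k$ is the width of $\varphi$. In particular, satisfiability can be
decided in nondeterministic space $O(s_k(N))$. The implied constants depend
only on $\PP$.
\end{thm}

As usual, this gives a deterministic algorithm whose running time is
exponential in the space bound.

\begin{proof}
We describe a check that is passed by some annotation if and only if the
instance is positive. The annotation has four parts.

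\emph{(A) A run of $\Cc$.}
At each position we store a letter of $\Sigma\cup\{\#\}$, the number of earlier
occurrences of each action modulo $B$, the local states, and at most $B$
message contents per channel. We check that these data evolve according to
$\Cc$, with $\#$ leaving the configuration unchanged. We also store a fixed
tuple $(s_p)_{p\in\PP}\in F$ and a bit for each process $p$. This bit can be
switched on at an event of $p$, then stays on, and forbids later events of $p$.
The recurrence conditions are:
\begin{itemize}
\item for each channel, it is empty or the current event receives from it;
\item for each $p$, its state is $s_p$, and its bit is on or the current
position is an event of $p$.
\end{itemize}
The first kind ensures that every message is received. The second ensures that
every process has an event and that the run is accepting. So part (A) can be
completed exactly for the padded linearizations of MSCs accepted by $\Cc$.

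\emph{(B) Proposed values.}
At each position we store a truth value for every local subformula and a
relation on $S_\rho$ for every operand $\rho$ in $\varphi$. Through the
construction of Section~\ref{sec:paths}, these data give a proposed graph
$G_\pi$ for every path expression $\pi$ in $\varphi$. Using
Theorem~\ref{thm:cert}(1), we certify that the relations stored for $\rho$ are
the return relations of the proposed $G_\rho$. Truth values of atoms and
negations are checked directly.

\emph{(C) Modalities.}
For a subformula $\gamma$ of the form $\pth\pi\alpha$ or $\pth\pi^\omega$, let
$K_\gamma$ be $G_\pi$ with one more state $\star$. The marked nodes are the
nodes $(i,\star)$.
\begin{itemize}
\item For $\gamma=\pth\pi\alpha$, we add $(i,\star)\to(i,\star)$ for all $i$,
and $(i,\out)\to(i,\star)$ whenever the value stored for $\alpha$ at $i$ is true.
\item For $\gamma=\pth\pi^\omega$, we add $(i,\out)\to(i,\star)\to(i,\ini)$ for all $i$.
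\end{itemize}
We store the set of live nodes of $K_\gamma$ and certify it by
Theorem~\ref{thm:cert}(2). The value stored for $\gamma$ at $i$ must be true
exactly if $(i,\ini)$ is live.

\emph{(D) The global formula.}
We store a fixed set of subformulas $\mathsf E\alpha$ and $\mathsf A\alpha$
whose truth makes the positive Boolean combination $\varphi$ true. For each
$\mathsf A\alpha$ in the set, we check $\alpha$ at every event. For each
$\mathsf E\alpha$ in the set, one bit records whether a witnessing event has
occurred, and a recurrence condition requires this bit to be on.

\emph{Correctness.}
Suppose that the check is passed. If the data stored for the proper parts of a
path expression are correct, then its proposed graph is the graph of
Theorem~\ref{thm:paths}. By (B), the stored return relations are then correct
too. If $G_\pi$ and the values of $\alpha$ are correct, then $(i,\ini)$ is live
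in $K_\gamma$ exactly when $\gamma$ holds at $i$, so by (C) the values of
$\gamma$ are correct. By structural induction all stored values are correct,
and (D) shows that the MSC satisfies $\varphi$. Conversely, for a positive
instance we store the true values and the certificates provided by
Theorem~\ref{thm:cert}.

\emph{Size.}
Parts (A) and (D) and the truth values take $O(N+B\log|H|+\log|\Cc|)$ bits.

Every operand has width at most $k-1$. An operand that lies inside another
one, and not within one of its tests, has strictly smaller width. So the
operands of a fixed width $j$ satisfy $\sum\|\rho\|\le|\varphi|$, and hence
$\sum|S_\rho|^2\le N^{2j}$. Summing over $j<k$, the relations in (B) and their
certificates take $O(N^{2k-2})$ bits.

The path expressions in the modalities also satisfy $\sum\|\pi\|\le|\varphi|$.
So the graphs $K_\gamma$ have at most $2N^k$ states in total, and (C) takes
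$O(kN^k\log N)$ bits. Since $k\log N\le3N^{k-2}$ for $k\ge3$, we have
$N^{2k-2}+kN^k\log N=O(s_k(N))$ uniformly in $k$.

\emph{The algorithm.}
Some annotation passes the check if and only if an ultimately periodic one
does. We guess it string by string. We keep two consecutive strings, the string
at the start of the period, and one bit for each of the $O(|\varphi|)$
recurrence conditions. An edge of a proposed graph is tested by recursion on
the path expression, with depth at most $|\varphi|$ and $O(k\log N)$ bits per
level. All of this fits into the stated space.
\end{proof}

\section{Formulas without Repeat}\label{sec:norepeat}

\begin{thm}\label{thm:norepeat}
Model checking for repeat-free formulas of width $k$ can be decided
deterministically in time $2^{O(t_k(N)+B\log|H|)}\cdot|\Cc|^{O(1)}$.
\end{thm}

We first isolate the source of the logarithmic factor. Let $K$ be the disjoint
union of the graphs $K_\gamma$, and let $n\le2N^k$ be its number of states.
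As $\varphi$ is repeat-free, every marked node of $K$ has a self-loop. So a set
$X$ is the set of live nodes if and only if:
\begin{itemize}
\item $X$ contains all marked nodes and is closed under predecessors;
\item there is a map $f$ choosing a successor in $X$ for each unmarked node of
$X$, whose edges form no cycle and let every node reach only finitely many nodes.
\end{itemize}
In part (C) we now store only $X$ and the data of Lemma~\ref{lem:finite} for
the graph of $f$, but not $f$ itself. The annotation then has
$b=O(t_k(N)+B\log|H|+\log|\Cc|)$ bits per position. The conditions of
Lemma~\ref{lem:finite} concern each edge separately. Thus, for every unmarked
$x\in X$ in layer $i$, they only require $f(x)$ to lie in a set $A(x)$ of
admissible successors, determined by $y_{i-1},y_i,y_{i+1}$.

Let $\cA$ be the following B\"uchi automaton with $2^{O(b)}$ states. A state
holds $(y_{i-1},y_i)$, with a dummy for $y_{-1}$, and a counter that cycles
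through the recurrence conditions. A transition chooses $y_{i+1}$ subject to
the check, and chooses $f(x)\in A(x)$ for all unmarked $x\in X$ in layer $i$.
It is accepting if the counter completes a cycle. Call a finite or infinite run
from an initial state \emph{acyclic} if the edges $x\to f(x)$ chosen along it
form no cycle. The instance is positive exactly when $\cA$ has an acyclic run
with infinitely many accepting transitions.

\begin{lem}\label{lem:pump}
Such a run exists if and only if there are finite acyclic runs with arbitrarily
many accepting transitions.
\end{lem}

\begin{proof}
For one direction take prefixes. For the other, equip a finite acyclic run with
the preorders of Lemma~\ref{lem:cycle}, all nodes being marked. The conditions
on these preorders can be grouped so that each group involves only
$\preceq_{i-1}$, $\preceq_i$, and the transition taken at layer $i$. If there
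are enough accepting transitions, two of them, at layers $0<i<j$, start in the
same state and have $\preceq_{i-1}$ and $\preceq_{j-1}$ equal up to the shift
of layers. Repeat the transitions $i,\dots,j-1$ forever, together with their
preorders. By Lemma~\ref{lem:cycle}, the resulting run is acyclic.
\end{proof}

Next we express acyclicity by linear algebra over $\mathbb F_2$. A colouring
$\kappa$ of nodes by $0$ and $1$ \emph{respects} a node $x$ if
$\kappa(x)=\kappa(f(x))$ when $f(x)$ is defined, and $\kappa(x)=0$ otherwise.
For a transition $e$, let $M_e$ be the $4^n\times4^n$ matrix whose rows and
columns are indexed by colourings of two consecutive layers. Its entry in row
$(\kappa_-,\kappa_0)$ and column $(\kappa_0',\kappa_+)$ is $1$ exactly if
$\kappa_0=\kappa_0'$ and $(\kappa_-,\kappa_0,\kappa_+)$ respects all nodes of
the middle layer, for the map chosen by $e$. Let the row vector $u$ indicate
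the pairs whose first component is zero. Let the column vector $v$ indicate
those whose second component is zero.

\begin{lem}\label{lem:parity}
A finite run $e_0\dots e_{l-1}$ is acyclic if and only if
$uM_{e_0}\cdots M_{e_{l-1}}v=1$.
\end{lem}

\begin{proof}
The product counts, modulo $2$, the colourings of the layers $0,\dots,l$ that
vanish on layer $l$ and respect all nodes in the other layers. Following $f$
from a node leads either to a node where $f$ is undefined, which forces the
colour $0$, or into a cycle, which passes on its colour. Each cycle can be
given either colour. So the number of colourings is $2^z$, where $z$ is the
number of cycles.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:norepeat}]
There may be too many transitions between two states $q$ and $q'$ to list them.
We only need a basis of the span of their matrices. Each $M_e$ is the entrywise
product of a fixed matrix and of one factor for each node $x$, and this factor
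depends only on $f(x)$. We process the nodes one at a time. For each $x$ we
multiply the current basis entrywise by every admissible factor and reduce the
result to a basis. By bilinearity this yields the required span, in time
$2^{O(b+n)}$.

For a state $q$, let $V_j(q)$ be the span of the vectors
$uM_{e_0}\cdots M_{e_{l-1}}$ over all finite runs that end in $q$ and have at
least $j$ accepting transitions. Call a family $V$ of subspaces \emph{closed}
if $V(q)M_e\subseteq V(q')$ for all transitions $e$ from $q$ to $q'$. Then
$V_0$ is the least closed family that contains $u$ at the initial states.
Likewise, $V_{j+1}$ is the least closed family with
$V_j(q)M_e\subseteq V_{j+1}(q')$ for all accepting transitions $e$ from $q$ to
$q'$. Each family can be computed from the previous one by saturation and
Gaussian elimination, in time $2^{O(b+n)}$.

We have $V_{j+1}(q)\subseteq V_j(q)$, and $V_{j+1}$ depends only on $V_j$. So
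the sequence becomes constant at the first step where the total dimension does
not drop, which happens after at most $2^{O(b+n)}$ steps. By
Lemmas~\ref{lem:pump} and~\ref{lem:parity}, the instance is positive if and
only if the limit family contains a vector $y$ with $yv\ne0$. Since
$n=O(t_k(N))$, the time bound follows.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

For fixed $k$, the preceding bounds are optimal, whether $B$ or $|\varphi|$ is
the growing parameter. ETH is the hypothesis that 3-SAT with $v$ variables
cannot be decided in time $2^{o(v)}$~\cite{IP01}.

\begin{thm}\label{thm:lower}
Let $k\ge1$.
\begin{enumerate}[(1)]
\item There is a formula of width $k$ such that, for every $s=o(s_k)$, model
checking this formula against CFMs with $|H|=1$ cannot be done in
nondeterministic space $O(s(B)+\log|\Cc|)$.
\item For every $s=o(s_k)$, satisfiability of formulas of width $k$ cannot be
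decided in nondeterministic space $O(s(|\varphi|))$, even for $B=1$.
\item Under ETH, there is a formula of width $k$ for which model checking
against CFMs with $|H|=1$ cannot be done in time $2^{o(s_k(B))}\cdot|\Cc|^{O(1)}$.
\end{enumerate}
The same statements hold for repeat-free formulas with $t_k$ in place of $s_k$.
\end{thm}

\begin{cor}\label{cor:classes}
Satisfiability and model checking for ICRPDL are EXPSPACE-complete, whether $B$
is given in unary or in binary, and already for $B=1$. For bounded width and
unary $B$, they are PSPACE-complete.
\end{cor}

Both proofs are given in Section~\ref{sec:reductions}. We use two processes. If
there are more, process $2$ finishes by sending one message to each further
process, and the constructions are otherwise unchanged.

\subsection{Words in MSCs}\label{sec:words}

Write $\snd$ for $1!2$ and $\rcv$ for $1?2$. For a letter $j$ of an alphabet
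$\Lambda=\{1,\dots,a\}$, put
\[
\code(j)=\snd\snd\rcv\rcv\snd\snd\rcv\rcv\;(\snd\rcv)^j\;\snd\snd\rcv\rcv\;(\snd\rcv)^{a+1-j}.
\]
Every code has $d=a+7$ sends and $d$ receives. Let $b\ge1$, $g=d(b-1)$, and
$u\in\Lambda^+$. In the MSC $M_b(u)$, process $1$ performs
$\snd^{\,g}\,\code(u)\,\rcv^{\,g}$, and process $2$ answers every message by
performing $(2?1)(2!1)$.

Process $1$ always has between $0$ and $g+2$ unanswered messages. Let process
$2$ receive and answer as soon as channel $(2,1)$ holds at most $g$ messages.
Then channel $(1,2)$ never holds more than one message, so $M_b(u)$ is
existentially $(g+1)$-bounded.

Let $[j]$ be the formula saying that the $2d$ actions starting at the current
event spell $\code(j)$, and put $\pos=\bigvee_j[j]$. The factor
$\snd\snd\rcv\rcv\snd\snd\rcv\rcv$ occurs only at the beginnings of codes. So
$\pos$ holds exactly at these events, which we identify with the positions of
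$u$. Define
\[
\nx=\{\pos\};\proc^{2d};\{\pos\},\qquad
\hop=\{\pos\};\msg;\proc;\msg;\proc^{-2};\nx .
\]
Then $\nx$ leads from position $i$ to $i+1$. The path $\msg;\proc;\msg$ leads
from the $j$-th send of process $1$ to its $j$-th receive. In particular, it
leads from position $i$ to the first receive in the code at position $i+b-1$,
which is the third event of that code. If there is no such code, it ends in the
suffix $\rcv^{\,g}$, and the rest of $\hop$ fails. So $\hop$ leads from $i$ to
$i+b$ whenever both positions exist, and does nothing else. For $m\ge1$, the
expression $J=\hop^m$ has length $O(m)$ and jumps over $n=bm$ positions.

An MSC is of the form $M_b(u)$ for some $b$ and $u$ if and only if the action
sequences of its processes lie in the regular languages
$(\snd^{\,d})^*\,\code(\Lambda)^+\,\rcv^*$ and $((2?1)(2!1))^*$. A fixed
repeat-free formula $\varphi_{\mathrm{shape}}$ of width $1$ expresses this.

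\subsection{Counter Programs}\label{sec:counter}

A \emph{counter program} has a finite control and $r$ counters with values in
$\{0,\dots,n-1\}$, all initially $0$. Its input is a binary word
$x=x_0x_1\dots$ with $|x|<n^c$, continued by blanks. The last $c$ counters are
read as a number $z$ in base $n$, and $x_z$ is the current \emph{input symbol}.
An instruction tests the control state and the input symbol, and tests counters
for being $0$ or $n-1$. It then changes the control state and adds $-1$, $0$,
or $1$ to each counter. Programs are nondeterministic and do not depend on $n$.

We write a configuration as a \emph{record} consisting of $r$ \emph{fields} of
$n$ letters each. Every letter carries the control state and the input symbol.
The first letter of a field carries the flag $\fld$, and the first letter of
the record carries $\rec$. In field $j$, the letter whose offset is the value
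of counter $j$ carries $\one$. A run is written as its sequence of records,
followed by a letter $\$$ that carries nothing. We use the names of the flags
also for the corresponding disjunctions of formulas $[j]$. Put
\[
\fwd=\nx;\{\neg\fld\},\qquad
\find_j=\{\rec\};J^{j-1};(\{\neg\one\};\nx)^*;\{\one\}.
\]
In a word of records, $\find_j$ links the start of each record to the flag
$\one$ in its $j$-th field.

\begin{lem}\label{lem:run}
For a fixed program and every $m$, there is a repeat-free formula
$\varphi_{\mathrm{run}}$ of width $1$ and length $O(m)$ with the following
property. For $n=bm\ge2$, the MSC $M_b(u)$ satisfies it if and only if $u$
encodes an accepting run in which the input symbols are chosen arbitrarily.
\end{lem}

\begin{proof}
Let $\mathsf{first}=\pos\wedge\neg\pth{\nx^{-1}}\true$. We require that $\$$
occurs exactly at the last position and satisfies
$\pth{(J^{-r})^*}\mathsf{first}$. At all other positions we require
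\begin{gather*}
\fld\leftrightarrow\pth{(J^{-1})^*}\mathsf{first},\qquad
\rec\leftrightarrow\pth{(J^{-r})^*}\mathsf{first},\\
\fld\to\pth{\fwd^*}\one,\qquad \one\to\neg\pth{\fwd^+}\one .
\end{gather*}
The state and the input symbol must agree with those of the next letter, unless
that letter carries $\rec$ or is $\$$. Together these conditions say that $u$
is a sequence of records followed by $\$$.

At the start of a record, counter $j$ is $0$ if and only if
$\pth{\find_j}\fld$ holds. It is $n-1$ if and only if
$\pth{\find_j;\nx}(\fld\vee[\$])$ holds. It changes by $-1$, $0$, or $1$ in the
next record if and only if $\pth{\find_j;J^r;\rho}\one$ holds for
$\rho=\fwd^{-1}$, $\id$, or $\fwd$, respectively. The next control state is
reached by $J^r$. A fixed Boolean combination of such formulas therefore says
that the first record is initial, the last one is accepting, and consecutive
records follow an instruction.
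\end{proof}

\subsection{Copying a Memory}

Fix a nondeterministic Turing machine $\cT$ with a read-only input tape and a
binary work tape that initially contains zeros. We divide the work tape into
$n^\ell$ \emph{cells} of $\beta$ bits each, with the following parameters.
\begin{center}
\begin{tabular}{c|l|c|c|c}
Case & used for & $\ell$ & $\beta$ & $\beta n^\ell$\\\hline
I & $k=1$, without repeat & $1$ & $1$ & $t_1(n)$\\
II & $k\ge2$, without repeat & $2k-2$ & $1$ & $t_k(n)$\\
III & $k\le2$, with repeat & $k$ & $\log n$ & $s_k(n)$
\end{tabular}
\end{center}
Since $s_k=t_k$ for $k\ge3$, this covers all the functions we need.

A counter program simulates $\cT$, but it has to guess the contents of the
cells. It keeps the state of $\cT$ in its control and the head positions in
counters, and it spends one \emph{round} on each step of $\cT$. Some of its
control states are designated as $\cell$, $\keep$, or $\last$ states.
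\begin{itemize}
\item In a round, the program runs through all $n^\ell$ addresses and guesses a
content below $2^\beta$ for each. For each address it passes exactly once
through a $\cell$ state, with the address in counters $1,\dots,\ell$ and the
content in counter $\ell+1$.
\item This state is also a $\keep$ state, unless the cell contains the work
head. For that cell, the program chooses a transition of $\cT$ that fits the
scanned symbols, and remembers the address and the updated content.
\item It blocks unless its guess agrees with the address and content remembered
from the previous round. In the first round it blocks unless all guesses are $0$.
\item At the end of the round it moves the heads, and blocks if the work head
leaves the $\beta n^\ell$ bits. The final configuration of each round, and no
other, has a $\last$ state. The program accepts there if $\cT$ has accepted.
\end{itemize}
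This bookkeeping only copies, compares, adds, subtracts, doubles, and halves a
fixed number of integers of $O(\log n)$ bits. A fixed number of counters can do
this by loops of increments and decrements (see~\cite{FMR68}).

A run has the \emph{copy property} if, for each $\keep$ record, the $\cell$
record with the same address in the next round has the same content, provided
that there is a next round. By induction on the rounds, the guesses in such a
run are the true tape contents. So there is an accepting run on $x$ with the
copy property if and only if $\cT$ accepts $x$ within $\beta n^\ell$ bits.

\begin{lem}\label{lem:copy}
On encodings of accepting runs, the copy property is expressed by a formula
$\varphi_{\mathrm{copy}}$ of width $k$ and length $O(m)$. It is repeat-free in
Cases I and II.
\end{lem}

\begin{proof}
The expression
\[
\cross=(\{\neg\last\};J^r)^*;\{\last\};J^r;(\{\neg\last\};J^r)^*
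\]
leads from a letter of a record to the letter at the same place in any record
of the next round. It may also end on $\$$, where the expressions below cannot
continue. Define
\begin{align*}
\eq_j&=\{\cell\};\find_j;\cross;\find_j^{-1};\{\cell\},\\
\mathsf{up}&=\{\cell\};\find_{\ell+1};\cross;\fwd^+;\find_{\ell+1}^{-1};\{\cell\},\\
\mathsf{down}&=\{\cell\};\find_{\ell+1};\cross;(\fwd^{-1})^+;\find_{\ell+1}^{-1};\{\cell\}.
\end{align*}
These expressions have width $1$. They link the start of a $\cell$ record to
the starts of those $\cell$ records in the next round that have the same value
of counter $j$, a larger content, and a smaller content, respectively. For
$\beta=1$, the content is tested by $\val_0=\pth{\find_{\ell+1}}\fld$ and
$\val_1=\neg\val_0$. We let $\varphi_{\mathrm{copy}}=\mathsf A\neg\xi$, where
$\xi$ detects a violation.

\emph{Case I.} Take
$\xi=\bigvee_{z\in\{0,1\}}\pth{\{\keep\wedge\val_z\};\eq_1}\val_{1-z}$.

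\emph{Case II.} Take $\xi=\bigvee_{z\in\{0,1\}}\pth{\id\cap\pi_z}\true$, where
\[
\pi_z=\{\keep\wedge\val_z\};(\eq_1\cap\dots\cap\eq_{k-1});
\{\val_{1-z}\};(\eq_k^{-1}\cap\dots\cap\eq_{2k-2}^{-1}).
\]
The path $\pi_z$ moves to a record of the next round that has the opposite
content and agrees on the first $k-1$ digits of the address. It can return to
its starting point exactly if the other $k-1$ digits agree as well. The width
of $\xi$ is $1+(k-1)=k$.

\emph{Case III.} Put $\mathsf{same}=\eq_1\cap\dots\cap\eq_k$ and
\[
\xi=\pth{\{\keep\};\mathsf{same};\mathsf{up}^{-1}}^\omega\;\vee\;
\pth{\{\keep\};\mathsf{same};\mathsf{down}^{-1}}^\omega .
\]
Consider the first path expression. It moves from a $\keep$ record $R$ to the
record $R'$ with the same address in the next round. It then returns to any
$\cell$ record in the round of $R$ whose content is smaller than that of $R'$.
If the copy property holds, every iteration strictly decreases the content, so
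there is no infinite iteration. If $R'$ has a larger content than $R$, the
expression leads from $R$ to itself, so $\xi$ holds at $R$. The second
expression treats a smaller content symmetrically.
\end{proof}

\subsection{The Reductions}\label{sec:reductions}

\begin{prop}\label{prop:reduction}
Fix $k$, $c$, a machine $\cT$, and $S\in\{s_k,t_k\}$. Let $x$ and unary numbers
$b,m$ be given, with $n=bm\ge2$ and $|x|<n^c$. In logarithmic space one can
compute
\begin{itemize}
\item a channel bound $B=\Theta(b)$, with $B=1$ if $b=1$,
\item a CFM $\Cc$ with one message content, and
\item a formula $\varphi$ of width $k$ and length $\Theta(m)$, which depends
only on $m$ and is repeat-free if $S=t_k$,
\end{itemize}
with the following properties. If $\cT$ accepts $x$ within $S(n)$ bits, then
$(B,\Cc,\varphi)$ is a positive instance of model checking. If the instance is
positive, then $\cT$ accepts $x$.

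If $c=1$, $m\ge2$, and $|x|<m$, one can also compute an instance
$(B,\varphi_x)$ of satisfiability with these two properties. Here $\varphi_x$
has width $k$ and length $\Theta(m)$, and is repeat-free if $S=t_k$.
\end{prop}

\begin{proof}
Take $B=d(b-1)+1$ and
$\varphi=\varphi_{\mathrm{shape}}\wedge\varphi_{\mathrm{run}}\wedge\varphi_{\mathrm{copy}}$.
It remains to ensure that the input symbols written in the records are correct.

Process $2$ of $\Cc$ answers messages. Process $1$ performs exactly $g$ sends,
then a sequence of codes, then $g$ receives, and stops in a state without
outgoing transitions. So $\Cc$ accepts only MSCs $M_b(u)$ for the given $b$.
While producing a record, process $1$ counts positions and remembers the values
of the last $c$ counters. At the end of the record it compares the input symbol
with $x_z$. This needs polynomially many states, and the transitions are
computable in logarithmic space. The two properties follow from
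Lemmas~\ref{lem:run} and~\ref{lem:copy}.

For satisfiability, we check the input symbols by a formula. For a symbol $y$,
let $\theta_{y,|x|}$ be $\true$ if $y$ is the blank, and $\neg\true$ otherwise.
For $i<|x|$ put
\[
\theta_{y,i}=\begin{cases}
\fld\vee\pth{\fwd^{-1}}\theta_{y,i+1}&\text{if }x_i=y,\\
\pth{\fwd^{-1}}\theta_{y,i+1}&\text{otherwise.}
\end{cases}
\]
At offset $z$ of a field, $\theta_{y,i}$ holds if and only if $x_{i+z}=y$. Let
$\varphi_x$ be the conjunction of $\varphi$ with the statement that
$\pth{\find_r}\theta_{y,0}$ holds at the start of each record with input symbol
$y$. The first property holds as before. For the second, any model of
$\varphi_x$ is some $M_{b'}(u)$. Then $u$ encodes an accepting run on $x$ with
the copy property, for the counter range $b'm>|x|$. So $\cT$ accepts $x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $S$ be $s_k$ or $t_k$. Nondeterministic space is closed under
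complement~\cite{Imm88,Sze88}. By the resulting hierarchy theorem, there is a
language $L\in\mathrm{NSPACE}(S)$ that is not in $\mathrm{NSPACE}(s)$ for any
$s=o(S)$. Let $\cT$ accept $L$ in space $O(S)$. For a large enough constant
$a_0$ and $n=a_0(|x|+2)$, the machine accepts every $x\in L$ within $S(n)$ bits.

Apply Proposition~\ref{prop:reduction} with $c=1$. For (1), take $b=n$ and
$m=1$, so that $\varphi$ is fixed, $B=\Theta(|x|)$, and $|\Cc|$ is polynomial
in $|x|$. For (2), take $b=1$ and $m=n$, so that $B=1$ and
$|\varphi_x|=\Theta(|x|)$. In either case, an algorithm of the excluded kind
would decide $L$ in nondeterministic space $o(S(|x|))+O(\log|x|)=o(S(|x|))$,
a contradiction.

For (3), let $x$ be a 3-CNF formula with $v$ variables and no repeated clauses,
so that $|x|$ is polynomial in $v$. Let $\cT$ guess and verify an assignment
using at most $a_0v$ bits. Choose the least $n\ge2$ with $S(n)\ge a_0v$. Then
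$S(n)=O(v)$, and $|x|<n^c$ for a suitable constant $c$. With $b=n$ and $m=1$,
an algorithm of the excluded kind would decide 3-SAT in time $2^{o(v)}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:classes}]
The bound of Theorem~\ref{thm:upper} is exponential in the input length, even
for binary $B$. It is polynomial for bounded width and unary $B$. Savitch's
theorem gives the two memberships. PSPACE-hardness follows from
Proposition~\ref{prop:reduction}, and is also in~\cite{Men13}.

For EXPSPACE-hardness we use, as in~\cite{Nak25}, F\"urer's theorem that
universality of regular expressions with intersection is
EXPSPACE-complete~\cite{Fur80}. Let $E$ be such an expression over $\Gamma$,
and encode $\Lambda=\Gamma\cup\{\$\}$ as in Section~\ref{sec:words}. Obtain
$\pi_E$ from $E$ by replacing each letter $j$ with $\{[j]\};\nx$, and consider
\[
\mathsf E\bigl(\pth{\pi_{\Gamma^*}}[\$]\wedge\neg\pth{\pi_E}[\$]\bigr).
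\]
In any MSC, the formulas $[j]$ exclude each other, and $\nx$ is a partial
function that moves strictly forward. So the first conjunct says that the
$\nx$-path from the current event begins with a unique word $u\$$ with
$u\in\Gamma^*$. The second then says that $u\notin L(E)$. Conversely, if
$u\notin L(E)$, the existentially $1$-bounded MSC $M_1(u\$)$ is a model. Thus
the formula is satisfiable with $B=1$ exactly if $E$ is not universal.
\end{proof}

\section{Converse and Communicating Finite-State Machines}\label{sec:cfm}

It was shown in~\cite{BKM10} that PDL with intersection cannot be translated
into CFMs. We show that converse alone has the same effect.

\begin{thm}\label{thm:cfm}
There is a formula $\chi$ without intersection and repeat such that:
\begin{enumerate}[(1)]
\item every nondeterministic finite automaton for the $B$-bounded
linearizations of the finite models of $\chi$ has $2^{\Omega(B\log B)}$ states;
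\item no CFM agrees with $\chi$ on all finite MSCs.
\end{enumerate}
\end{thm}

We use a result from communication complexity. Two players each hold a set of
edges on $n$ vertices and want to know whether their union is connected.
Zhang~\cite{Zha26} proved that every nondeterministic protocol for this problem
needs $\Omega(n\log n)$ bits. For part (2), the earlier bound
$\Omega(n\log\log n)$ of Raz and Spieker~\cite{RS95} is enough. Gladkov and
Mitrofanov~\cite{GM26} use that bound in a similar way to show that a subshift
is not sofic.

\begin{proof}
Take $m=1$ and $b=n$, so that $J=\hop$. Write a pair
$(y,z)\in\{0,\dots,n-1\}^2$ as a record with two fields, whose letters carry
only the flags $\fld$, $\rec$, and $\one$. In a word of such records,
\[
\mathsf{link}=\find_2;J^{-1};(J^2+J^{-2})^*;\find_1^{-1}
\]
leads from a record $(y,z)$ to every record with first component $z$. Put
$\chi=\mathsf A(\rec\to\pth{\mathsf{link}^*}\one)$. This says that every record
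leads to one with first component $0$.

The first player lists all pairs $(y,y)$ and both orientations of her edges in
a word $u_1$. The second lists both orientations of his edges in a word $u_2$.
Then $M_n(u_1u_2)$ satisfies $\chi$ if and only if the graph is connected.

If process $2$ answers every message immediately, we obtain a $(g+2)$-bounded
linearization $W_1W_2$ of this MSC in which $W_h$ depends only on $u_h$. Given a
large $B$, choose the largest $n$ with $g+2\le B$, so that $n=\Theta(B)$. An
automaton as in (1) with $Q$ states gives a protocol with $\log Q+O(1)$ bits:
guess the state between $W_1$ and $W_2$, and let each player verify one half of
an accepting run. This proves (1).

A CFM as in (2) would give such an automaton with $2^{O(B)}$ states, namely its
configurations with at most $B$ messages per channel. This contradicts (1).
\end{proof}

Every PDL formula has an equivalent CFM~\cite{BKM10}. On finite MSCs, so does
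every sentence of existential monadic second-order logic, even with the causal
order~\cite{BFG18}. Hence $\chi$ is definable in neither logic. In particular,
PDL is strictly less expressive than CRPDL, which answers another question
from~\cite{Men13}.

\section{Open Questions}

For repeat-free formulas of width $k\le2$, we have determined the running time
under ETH, but not the nondeterministic space. It lies between $N^k$ and
$N^k\log N$. For $k=1$, Theorem~\ref{thm:cfm} shows that the lower value cannot
be attained by a nondeterministic automaton for the linearizations. One may
also ask whether the exponents $s_k$ and $t_k$ govern the running time over
behaviours of bounded tree-width. Finally, we have not addressed Mennicke's
question whether CRPDL is as expressive as his global message sequence chart
automata.

\end{document}
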